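\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\title{Period Integrals and Abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

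\begin{document}

\begin{abstract}
Tautological systems were introduced to describe the periods of Calabi--Yau
hypersurfaces in manifolds that are not toric. We show that these periods can
be recovered from toric ones in two precise senses. First, the tautological
system of every flag variety $G/P$ is isomorphic to the restriction of the
tautological system of a projective space to an affine linear subspace.
Second, for a family of smooth projective zero loci in a quotient of a vector
space by a connected reductive group, the Hodge structure in each degree is a
direct summand of a limit of toric complete intersections, compatibly with
monodromy. The splitting also holds for the new cohomology of cyclic covers of
an arbitrary projective manifold, branched along smooth ample divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $X$ be an $n$-dimensional projective homogeneous space of a complex
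semisimple group. For $a\in\Gamma(X,\omega_X^{-1})$, let $Y_a$ be the zero
locus of $a$. Put
\[
U_X=\{(a,x)\mid a(x)\neq0\},\qquad \pi_X:U_X\to\Gamma(X,\omega_X^{-1}).
\]
The morphism $\pi_X$ is smooth and affine. Let $\tau_X$ be the tautological
system of \cite{LSY,LY} for $\omega_X^{-1}$ and the Calabi--Yau (CY) character
$\beta_0$. It is the cyclic $D$-module on $\Gamma(X,\omega_X^{-1})$ defined by
the Fourier transforms of the equations of $X$, the infinitesimal group
action, and an Euler operator. The periods of the holomorphic forms on the
hypersurfaces $Y_a$ are among its solutions. Huang, Lian and Zhu identified
this module.

\begin{thm}[{\cite[Theorem 1.4, Corollary 8.1]{HLZ}}]\label{HLZ}
We have $\tau_X\simeq H^0\pi_{X,+}\cO_{U_X}$. The solution rank of $\tau_X$ at
any point $a$ is $\dim H_n(X-Y_a)$.
\end{thm}

The motivation for these systems comes from mirror symmetry. Periods of toric
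complete intersections are governed by GKZ systems \cite{GKZ,Bat}, and
$\tau_{\bP^N}$ is such a system with some first order operators added. One
would like an equally good understanding of periods when the ambient space is
not toric.

On the Gromov--Witten side there is a general method. The abelian/non-abelian
correspondence expresses the invariants of a quotient $V/\!\!/G$ through those
of $V/\!\!/T$, where $T$ is a maximal torus \cite{HV,BCK,Webb,CLS}. It rests
on the formulas of Ellingsrud--Str\o mme and Martin \cite{ES,Martin}, and it
concerns classes coming from the ambient quotient. Periods concern the rest of
the cohomology of a zero locus. The problem studied here is to find the
corresponding statement for them.

Our first result is at the level of differential equations. We write
$\sigma^*$ for the non-derived pullback of $D$-modules.

\begin{thm}\label{slice}
Let $U$ be a smooth affine variety of pure dimension, and let
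$\pi:U\to\bA^r$ be any morphism. There are an integer $N$ and an affine linear
embedding $\sigma:\bA^r\to\Gamma(\bP^N,\cO(N+1))$ such that
\[
\sigma^*\tau_{\bP^N}\simeq H^0\pi_+\cO_U .
\]
\end{thm}

\begin{cor}\label{allGP}
For every projective homogeneous space $X$, the system $\tau_X$ is isomorphic
to the restriction of some $\tau_{\bP^N}$ to an affine linear subspace.
\end{cor}

The isomorphism holds on the whole parameter space, including the points
where $Y_a$ is singular, and no extra solutions appear. The closest earlier
statement is due to Dwork and Loeser \cite{DL}, who describe exponential
modules as specializations of hypergeometric ones. Our proof combines the
classical Cayley trick with Theorem \ref{HLZ}.

The subspace in Theorem \ref{slice} consists of singular hypersurfaces. So the
theorem does not say how the Hodge structure of $Y_a$ sits inside that of the
nearby smooth ones. In a degeneration one expects only a subquotient, tied to
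the other pieces by nontrivial extensions. Our main result is that, for a
suitable toric family, these extensions split.

Let $G$ be a connected reductive group, with maximal torus $T$, Weyl group
$W$, and $d$ positive roots. Let $V,E$ be representations of $G$ and $\theta$
a character. Denote by $V_G^\circ$ the set of $\theta$-stable points of $V$
with trivial stabilizer.

\begin{dfn}\label{family}
Let $B$ be a smooth variety and $s:B\times V\to E$ a morphism that is
$G$-equivariant in the second variable. Let $P$ be a nonempty $G$-stable open
subset of $s^{-1}(0)\cap(B\times V_G^\circ)$ on which the differential of $s$
along $V$ is surjective. We call
\[
\pi:\cY=P/G\to B
\]
a \emph{family of regular zero loci}. It is smooth of relative dimension
$n=\dim V-\dim E-\dim G$.
\end{dfn}

No positivity is assumed, and the quotient need not have any symmetry.
Examples include smooth complete intersections in flag varieties of $SL_l$,
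and smooth Fano schemes of linear subspaces of the expected dimension.

In bases of weight vectors, write
\[
s_i(b,x)=\sum_{\mu\in S_i}a_{i\mu}(b)\,x^\mu,
\]
where $S_i$ is any sufficiently large finite set of monomials of the
appropriate $T$-weight. Let $A=\prod_i\bC^{S_i}$ be the space of all
coefficients, and let $\sigma=(a_{i\mu}):B\to A$. The quotient
$X_T=V_T^\circ/T$ is a smooth toric variety. Let $\cZ\subset A\times X_T$ be
the locus where the universal equations vanish and are transversal along
$X_T$. The projection
\[
p:\cZ\to A
\]
is smooth of relative dimension $m=n+2d$. We call it the \emph{abelianized
family}. Its fibers are toric complete intersections with arbitrary
coefficients, which is the setting of GKZ theory.

Let $j:A^\circ\to A$ be a dense open set on which all $R^ip_!\bQ$ are local
systems. Let $\cI^i$ be the local system on $A^\circ$ with fibers
\[
\cI^i_a=\im\bigl(H^i_c(Z_a)\to H^i(Z_a)\bigr).
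\]
It is a polarizable variation of Hodge structure of weight $i$, and cup
product gives a perfect pairing $\langle\ ,\ \rangle$ between $\cI^i$ and
$\cI^{2m-i}$. If $Z_a$ is projective, then $\cI_a^i=H^i(Z_a)$.

By an \emph{arc through} $a\in A$ we mean a morphism $\gamma:(C,0)\to(A,a)$
from a smooth pointed curve, with $\gamma(C-0)\subset A^\circ$. We write
$\lim_\gamma\cI^i$ for the limit mixed Hodge structure of $\gamma^*\cI^i$ at
$0$, with respect to any local parameter.

\begin{thm}\label{main}
For every family of regular zero loci there are canonical maps of sheaves
\[
\alpha:R^k\pi_!\bQ(-d)\to\sigma^{-1}j_*\cI^{k+2d}
\]
with the following properties.
\begin{enumerate}
\item For $x\in H^k_c(Y_b)$ and $y\in H^{2n-k}_c(Y_b)$,
\[
\langle\alpha x,\alpha y\rangle=(-1)^d\,|W|\int_{Y_b}x\cup y .
\]
\item For every arc $\gamma$ through $\sigma(b)$, the induced map
$H^k_c(Y_b)(-d)\to\lim_\gamma\cI^{k+2d}$ is a morphism of mixed Hodge
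structures.
\end{enumerate}
\end{thm}

\begin{cor}\label{split}
Suppose that $\pi$ is projective. Then for every $k$, the local system
$R^k\pi_*\bQ$ is a direct summand of $\sigma^{-1}j_*\cI^{k+2d}$. For every arc
$\gamma$ through $\sigma(b)$, there is a decomposition of mixed Hodge
structures
\[
\lim\nolimits_\gamma\cI^{k+2d}=H^k(Y_b)(-d)\oplus H' .
\]
The local monodromy preserves both summands and is trivial on the first.
\end{cor}

\begin{cor}\label{grass}
Let $Y$ be a smooth CY hypersurface in the Grassmannian $\Gr(e,l)$, and put
$d=e(e-1)/2$. Regard the equation of $Y$ as a form of multidegree
$(l,\dots,l)$ on $(\bP^{l-1})^e$. For any one-parameter degeneration of smooth
CY hypersurfaces $Z_t\subset(\bP^{l-1})^e$ to the zero locus of this form,
$H^k(Y)(-d)$ is a direct summand of $\lim H^{k+2d}(Z_t)$.
\end{cor}

For cyclic covers, the ambient manifold can be arbitrary.

\begin{thm}\label{cyclic}
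Let $X$ be any projective manifold of dimension $n\geq1$, let $M$ be an ample
line bundle, and let $q\geq2$. Let $B\subset\Gamma(X,M^q)$ be a nonempty
affine open set of sections with smooth divisor. Let $\tilde X_b\to X$ be the
corresponding $q$-fold cyclic covers. Then the conclusions of Corollary
\ref{split} hold for
\[
H^n(\tilde X_b)_{\rm new}=\ker\bigl(H^n(\tilde X_b)\to H^n(X)\bigr),
\]
with $d=n(n-1)/2$ and a suitable family of toric complete intersections.
\end{thm}

These results fall short of the statement one would most like to have, which
is the splitting for every projective manifold. We do not prove it even for CY
hypersurfaces in all flag varieties of exceptional type, where we have only
Corollary \ref{allGP}. Nor do we construct a mirror family whose
Gromov--Witten invariants are computed by $\tau_X$. Remark \ref{limit} shows
where the method stops.

The paper is organized as follows. In \S\ref{CY} we prove Corollary
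\ref{allGP} for flag varieties of $SL_l$, where the subspace is linear and
explicit. Theorem \ref{slice} is proved in \S\ref{general}. We set up the
geometry for Theorem \ref{main} in \S\ref{geometry}, and prove that theorem
and its corollaries in \S\ref{splitting}. Cyclic covers are treated in
\S\ref{covers}. In \S\ref{rank1} we discuss the rank 1 points produced by
restriction. The appendix lists the standard facts that we use. Cohomology has
rational coefficients throughout.

\section{CY hypersurfaces in flag varieties}\label{CY}

We treat this case first because it is explicit and shows the mechanism: the
top cohomology of an affine variety does not change on passing to a principal
bundle with connected reductive group.

Let $X=F(d_1,\dots,d_r,l)$, and put $d_0=0$, $d_{r+1}=l$. Let
\[
V=\bigoplus_{i=1}^r\Hom(\bC^{d_i},\bC^{d_{i+1}}),\qquad
G=\prod_{i=1}^r\GL_{d_i}.
\]
The group acts by $m_i\mapsto h_{i+1}m_ih_i^{-1}$, with $h_{r+1}=1$. The
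tuples of injective maps form a principal $G$-bundle $V^\circ\to X$. The
Pl\"ucker coordinates of the $i$th subspace are the maximal minors of
$m_r\cdots m_i$. By the Borel--Weil theorem, an anticanonical section $a$ is a
polynomial of degree $d_{i+1}-d_{i-1}$ in the $i$th set of Pl\"ucker
coordinates (see \cite[\S10]{HLZ}). It therefore defines a homogeneous
polynomial $f_a$ on $V$, of degree
\[
\sum_{i=1}^r(d_{i+1}-d_{i-1})\,d_i\,(r-i+1)=\sum_{i=1}^rd_id_{i+1}=\dim V .
\]
Thus $a\mapsto f_a$ is a linear embedding
\[
\iota:\Gamma(X,\omega_X^{-1})\to\Gamma(\bP(V),\omega_{\bP(V)}^{-1}).
\]

\begin{prop}\label{flag}
We have $\tau_X\simeq\iota^*\tau_{\bP(V)}$. For $X=\Gr(e,l)$, the same holds
with $(\bP^{l-1})^e$ in place of $\bP(V)$.
\end{prop}

\begin{proof}
All the degrees $d_{i+1}-d_{i-1}$ are positive, so $f_a$ vanishes outside
$V^\circ$. The central one-parameter subgroup $S\subset G$ given by
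$h_i=t^{-(r-i+1)}$ acts on $V$ by the scalar $t$. Hence
\[
\iota^*U_{\bP(V)}=\{(a,v)\mid f_a(v)\neq0\}/S\longrightarrow U_X
\]
is the $G/S$-bundle associated with a principal $G$-bundle. By Lemma
\ref{Dfacts},
\[
\iota^*H^0\pi_{\bP(V),+}\cO\simeq H^0\pi_{X,+}\cO .
\]
Now apply Theorem \ref{HLZ} to both sides.

For the Grassmannian, $V$ is the space of $l\times e$ matrices, and $f_a$ has
degree $l$ in each column. The same argument applies with the diagonal torus
in place of $S$.
\end{proof}

\section{A formula for $\tau$: the general case}\label{general}

We prove Theorem \ref{slice}. For a morphism $\rho:Z\to B$ of smooth affine
varieties, put $H(Z/B)=H^0\rho_+\cO_Z$. We need two lemmas. The first is the
familiar fact that a parallelizable affine manifold is a complete
intersection, applied to a frame bundle.

\begin{lem}\label{ci}
Let $U$ be smooth and affine of pure dimension, and let $P\to U$ be the frame
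bundle of $T_U$. Then $P$ is a scheme-theoretic complete intersection in an
affine space. Any given finite set of regular functions on $P$ can be included
among the coordinates.
\end{lem}

\begin{proof}
The variety $P$ is affine. Its tangent bundle is an extension of trivial
bundles, so it is trivial. Embed $P$ as a closed subvariety of $\bA^M$, using
the given functions among the coordinates. Let $N_0$ be the normal bundle. The
normal bundle of $P\times0$ in $\bA^M\times\bA^{\dim P}$ is
\[
N_0\oplus\cO^{\dim P}\simeq N_0\oplus T_P\simeq\cO^M .
\]
Let $I$ be the ideal of this embedding. Choose $g_1,\dots,g_M\in I$ giving a
basis of $I/I^2$. By Nakayama's lemma there is $h\in1+I$ with
$hI\subset(g_1,\dots,g_M)$. With one more coordinate $y$, the equations
$g_1=\dots=g_M=hy-1=0$ define a scheme isomorphic to $P$.
\end{proof}

The second lemma is a form of the Cayley trick.

\begin{lem}\label{cayley}
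Let $B$ be smooth and affine, and let $M\geq1$. Let $Z\subset B\times\bA^M$ be
a smooth subvariety of codimension $c\geq1$ whose ideal is $(g_1,\dots,g_c)$.
Put
\[
D=\Bigl\{(b,x,u)\in B\times\bA^M\times\bA^c\Bigm|
\sum_iu_ig_i(b,x)\neq0\Bigr\}.
\]
Then $H(D/B)\simeq H(Z/B)$.
\end{lem}

\begin{proof}
Rescaling $u$ gives $D\simeq\bG_m\times Q$, where $Q=\{\sum u_ig_i=1\}$. So
$H(D/B)\simeq H(Q/B)$ by Lemma \ref{Dfacts}.

Write $\rho$ for all projections to $B$, and put $R=(B\times\bA^M)-Z$. The map
$Q\to R$ is a torsor under a vector bundle of rank $c-1$. Hence
\[
\rho_+\cO_Q\simeq\rho_+\cO_R[c-1].
\]
The direct image of the local cohomology triangle of $Z$ is
\[
\rho_+\cO_Z[-c]\to\cO_B[M]\to\rho_+\cO_R\to .
\]
The middle term has cohomology only in degree $-M$, and $-M<c-1$. Therefore
$H^{c-1}\rho_+\cO_R\simeq H^0\rho_+\cO_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Put $B=\bA^r$, and let $P$ be the frame bundle of $T_U$. Then
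$H(P/B)\simeq H(U/B)$ by Lemma \ref{Dfacts}. By Lemma \ref{ci}, we can write
$P$ as a complete intersection in some $\bA^M$ whose first $r$ coordinates are
the components of the map $P\to B$.

The graph $Z\subset B\times\bA^M$ of this map is defined by the equations of
$P$ together with $x_i-b_i$ for $1\leq i\leq r$. Call all these equations
$g_1,\dots,g_c$. Then
\[
g_b(w)=\sum_iu_ig_i(b,x)
\]
is a polynomial in the $M+c$ variables $w=(x,u)$. The map $b\mapsto g_b$ is
affine linear and injective. Let $\delta$ bound the degrees of all $g_b$.

It remains to make the degree anticanonical. Choose $e\geq1$ with
$e^2-e\geq\delta$, and put $N=M+c+e^2$. Take homogeneous coordinates $(z,w,y)$
on $\bP^N$, where $y$ is an $e\times e$ matrix. Define
\[
\sigma(b)=z^{N+1-e}\,g_b(w/z)\,\det y .
\]
This is a form of degree $N+1$. It is divisible by $z$, since $N+1-e>\delta$.
The map $\sigma$ is an affine linear embedding, and
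\[
\sigma^*U_{\bP^N}=D\times\GL_e,
\]
with $D$ as in Lemma \ref{cayley}. By Theorem \ref{HLZ} and Lemmas
\ref{Dfacts} and \ref{cayley},
\[
\sigma^*\tau_{\bP^N}\simeq H(D\times\GL_e/B)\simeq H(D/B)\simeq H(Z/B)
\simeq H(U/B).\qedhere
\]
\end{proof}

Corollary \ref{allGP} is the case $U=U_X$, by Theorem \ref{HLZ}.

\section{The geometry}\label{geometry}

We return to the setting of Definition \ref{family}. Recall that $v\in V$ is
$\theta$-stable if its stabilizer is finite and there is a semi-invariant $h$,
whose weight is a positive power of $\theta$, such that $h(v)\neq0$ and $Gv$
is closed in $\{h\neq0\}$. The set $V_G^\circ$ is open, and it is a principal
$G$-bundle over a smooth quasi-projective variety \cite{MFK}.

If $v\in V_G^\circ$, then $Tv$ is closed in $Gv\simeq G$. Hence
$V_G^\circ\subset V_T^\circ$. The torus of diagonal matrices in a weight basis
of $V$ commutes with $T$, so it preserves $V_T^\circ$. This shows that $X_T$
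is a smooth toric variety.

The equations of $\cZ$ over $\sigma(b)$ are the components of $s(b,\cdot)$,
and these are transversal along $P$. We obtain
\begin{equation}\label{roof}
\cY\xleftarrow{\ \rho\ }\cY':=P/T\hookrightarrow B\times_A\cZ,
\end{equation}
where $\rho$ is a $G/T$-bundle and the right arrow is an open embedding.

In \S\S\ref{CY}--\ref{general} any fiber with one-dimensional top cohomology
would do. Here we also need its top cycle to have nonzero self-intersection.
This fails for $G$ and holds for $G/T$. The computation is the one that
underlies Martin's integration formula \cite{Martin}.

\begin{lem}\label{euler}
Let $P\to Y$ be a principal $G$-bundle over a smooth variety of pure dimension
$n$, and let $\rho:P/T\to Y$. There is a canonical morphism
\[
\epsilon:\bQ_Y(-d)[-2d]\to R\rho_!\bQ,
\]
compatible with base change. It induces morphisms of mixed Hodge structures
$H^k_c(Y)(-d)\to H^{k+2d}_c(P/T)$. For $x\in H^k_c(Y)$ and
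$y\in H^{2n-k}_c(Y)$,
\[
\int_{P/T}\epsilon x\cup\epsilon y=(-1)^d|W|\int_Yx\cup y .
\]
\end{lem}

\begin{proof}
Fix a Borel subgroup $B_G=TN$, and let $\fn$ be the Lie algebra of $N$. Factor
$\rho$ as
\[
P/T\xrightarrow{\rho_1}P/B_G\xrightarrow{\rho_2}Y .
\]
The fibers of $\rho_1$ are affine spaces of dimension $d$, so the trace
$R\rho_{1,!}\bQ\to\bQ(-d)[-2d]$ is an isomorphism. The map $\rho_2$ is proper.
Define $\epsilon$ to be pullback by $\rho_2$ followed by the inverse of this
trace. Both operations commute with base change and respect mixed Hodge
structures.

Let $K\subset G$ be a maximal compact subgroup such that $T_c=K\cap T$ is a
maximal torus of $K$. Choose a $C^\infty$ reduction $P_K$ of $P$ to $K$. The
Iwasawa decomposition and the exponential map of $N$ give
\[
P/B_G\simeq P_K/T_c,\qquad P/T\simeq P_K\times^{T_c}\fn .
\]
Thus $\rho_1$ becomes a complex vector bundle, with the same orientations.
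This bundle is the relative cotangent bundle of $\rho_2$. If $t$ is its Thom
class, then $\epsilon x=t\cup\rho^*x$. Since $t\cup t$ is the product of $t$
with the Euler class,
\[
\int_{P/T}\epsilon x\cup\epsilon y
=\int_{P/B_G}c_d(\Omega^1_{\rho_2})\cup\rho_2^*(x\cup y)
=(-1)^d\chi(G/B_G)\int_Yx\cup y .
\]
Finally $\chi(G/B_G)=|W|$.
\end{proof}

\section{A splitting of the Hodge structure}\label{splitting}

\begin{proof}[Proof of Theorem \ref{main}]
Put $i=k+2d$, and let $\pi':\cY'\to B$ be the projection. Define $\alpha$ to
be the composite
\[
R^k\pi_!\bQ(-d)\xrightarrow{\ \epsilon\ }R^i\pi'_!\bQ
\to\sigma^{-1}R^ip_!\bQ\to\sigma^{-1}j_*\cI^i .
\]
The second arrow is extension by zero along the open embedding in
\eqref{roof}, followed by base change for $Rp_!$. The third comes from
restriction to $A^\circ$ and the surjection $j^{-1}R^ip_!\bQ\to\cI^i$.

Since $p$ is smooth of relative dimension $m$, cup product and trace give a
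pairing of sheaves on the whole of $A$,
\begin{equation}\label{pairing}
R^ip_!\bQ\otimes R^{2m-i}p_!\bQ\to R^{2m}p_!\bQ\to\bQ_A(-m).
\end{equation}
On the stalks at $a$ it is $(x,y)\mapsto\int_{Z_a}x\cup y$. On $A^\circ$ it
induces $\langle\ ,\ \rangle$. A small ball in $A$ meets $A^\circ$ in a
connected set, so $j_*\bQ_{A^\circ}=\bQ_A$. Hence \eqref{pairing} is the
pullback of the pairing
\[
j_*\cI^i\otimes j_*\cI^{2m-i}\to\bQ_A(-m).
\]
Note that $2m-i=(2n-k)+2d$. Evaluating at $\sigma(b)$, we find
\[
\langle\alpha x,\alpha y\rangle=\int_{Y'_b}\epsilon x\cup\epsilon y,
\]
because extension by zero preserves cup products and integrals. Now (1)
follows from Lemma \ref{euler}.

For (2), the induced map is the composite
\[
H^k_c(Y_b)(-d)\to H^i_c(Y_b')\to H^i_c(Z_{\sigma(b)})
\to\lim\nolimits_\gamma R^ip_!\bQ\to\lim\nolimits_\gamma\cI^i .
\]
The first arrow is a morphism of mixed Hodge structures by Lemma \ref{euler}.
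The second comes from an open embedding. The third is the specialization map
of Lemma \ref{Hfacts}. The last is the limit of a morphism of admissible
variations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
By Poincar\'e duality, there is a unique map of sheaves
$\beta:\sigma^{-1}j_*\cI^{k+2d}\to R^k\pi_*\bQ(-d)$ such that
\begin{equation}\label{beta}
(-1)^d|W|\int_{Y_b}\beta z\cup y=\langle z,\alpha y\rangle
\qquad\text{for all }y\in H^{2n-k}(Y_b).
\end{equation}
Theorem \ref{main}(1) gives $\beta\alpha=\mathrm{id}$.

The same formula defines $\beta$ on all of $\lim_\gamma\cI^{k+2d}$. It is a
morphism of mixed Hodge structures, because $\alpha$ and the limit of the
pairing are. The image of $\alpha$ consists of sections of $j_*\cI$, so it is
fixed by the local monodromy. The pairing is flat, so \eqref{beta} shows that
$\beta$ is invariant under the local monodromy. Take $H'=\ker\beta$.
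\end{proof}

\begin{proof}[Proof of Corollary \ref{grass}]
Let $G=\GL_e$ act on $V=\bC^e\otimes\bC^l$, with $\theta=\det$ and $E=\det^l$.
Then $V_G^\circ/G=\Gr(e,l)$ and $X_T=(\bP^{l-1})^e$. Let $B$ be the set of
anticanonical sections of the Grassmannian with smooth zero locus. Let $A$ be
the space of all forms of multidegree $(l,\dots,l)$, and let $A^\circ$ be the
set of those with smooth zero locus. For $a\in A^\circ$, the fiber $Z_a$ is a
smooth projective CY hypersurface and $\cI_a^i=H^i(Z_a)$. Apply Corollary
\ref{split}.
\end{proof}

\begin{ex}
A smooth quartic section $Y$ of $\Gr(2,4)$ is a CY threefold. Its equation has
the form $F(x\wedge y)$, and it defines a hypersurface of bidegree $(4,4)$ in
$\bP^3\times\bP^3$ that is singular along the diagonal. Here $d=1$ and
$|W|=2$. So $H^3(Y)(-1)$ is a direct summand of the limit of $H^5$ of the
nearby CY fivefolds, and its intersection form is multiplied by $-2$.
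\end{ex}

\section{Cyclic covers}\label{covers}

Definition \ref{family} imposes no condition on affine families.

\begin{lem}\label{affine}
Let $\cY\to B$ be a smooth morphism of smooth affine varieties, of pure
relative dimension $n\geq1$. Then it is a family of regular zero loci for
$G=\GL_n$ and the trivial character $\theta$.
\end{lem}

\begin{proof}
Let $P\to\cY$ be the frame bundle of $T_{\cY/B}$. It is affine, so it has a
closed equivariant embedding in a representation $E$. Its orbits are then
closed in $E$, with trivial stabilizers. Through the graph of $P\to B$, we
regard $P$ as a closed subvariety of $B\times E$. Its normal bundle $N_0$ fits
in an exact sequence
\[
0\to T_{P/B}\to P\times E\to N_0\to0 .
\]

Exact sequences of equivariant bundles on $P$ split, because $P$ is affine and
$G$ is reductive. In particular $T_{P/B}\simeq P\times R$, where
$R=\bC^n\oplus\fg$. Put $V=E\oplus R$. Then $P\subset B\times V_G^\circ$, and
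the normal bundle of $P$ in $B\times V$ is
\[
N_0\oplus(P\times R)\simeq N_0\oplus T_{P/B}\simeq P\times E .
\]

Let $I$ be the ideal of $P$ in $B\times V$. The last isomorphism gives an
equivariant linear map $E^\vee\to I/I^2$ that trivializes the conormal bundle.
By complete reducibility it lifts to an equivariant map $E^\vee\to I$. This is
an equivariant morphism $s:B\times V\to E$ vanishing on $P$. At a point of
$P$, its differential along $V$ is the surjection from $V$ onto the normal
space. So the zero scheme of $s$ is smooth of dimension $\dim P$ along $P$,
and $P$ is open in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $Y_b\subset\tilde X_b$ be the complement of the ramification divisor. The
total space $\cY$ is finite and \'etale over $\{(b,x)\mid b(x)\neq0\}$, which
is affine. So Lemma \ref{affine} and Theorem \ref{main} apply to $\cY\to B$.

The group $\mu_q$ acts trivially on the ramification divisor. Use the
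subscript ``new'' for the complement of the $\mu_q$-invariants. The long exact
sequence of the pair and the Gysin sequence give
\[
H^n_c(Y_b)_{\rm new}\simeq H^n(\tilde X_b)_{\rm new}\simeq H^n(Y_b)_{\rm new}.
\]
Hence the new part of $R^n\pi_!\bQ$ is a local system of pure Hodge
structures, on which cup product is nondegenerate. Restrict $\alpha$ to it,
and define $\beta$ by \eqref{beta} with $y$ in the new part. The proof of
Corollary \ref{split} then applies without change.
\end{proof}

\begin{rmk}\label{limit}
Let $\bar Y$ be any projective manifold of dimension $n$, and let $Y$ be the
complement of a smooth hyperplane section $H$. By Lemma \ref{affine} and
Theorem \ref{main}, the map $H^n_c(Y)\to H^n(Y)$ factors, after a Tate twist,
through a toric limit. Its image is $H^n(\bar Y)_{\rm prim}$, which is
therefore a subquotient of that limit. To obtain a summand by this argument,
one would have to split the sequence
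\[
0\to H^{n-1}(H)/H^{n-1}(\bar Y)\to H^n_c(Y)\to H^n(\bar Y)_{\rm prim}\to0
\]
of mixed Hodge structures. It need not split.
\end{rmk}

\section{Rank 1 points}\label{rank1}

Following \cite{HLZ}, a nonzero section $a$ is a \emph{rank 1 point} of a
homogeneous space $X$ if $\tau_X$ has solution rank one at $a$. Such points
are candidates for large complex structure limits. By Theorem \ref{HLZ}, the
mixed Hodge structure $H^n(X-Y_a)$ at a rank 1 point is $\bQ(-w)$ for some
$w\leq n$. The following observation, which uses only standard Hodge theory,
separates two kinds of rank 1 points.

\begin{prop}\label{lc}
Let $a$ be a rank 1 point and $n\geq2$. Then $w=n$ if and only if $(X,Y_a)$ is
log canonical. In that case every one-parameter degeneration of smooth
anticanonical hypersurfaces $Y_t$ to $Y_a$ is maximal: the logarithm $\mathsf
N$ of the unipotent part of the monodromy on $H^{n-1}(Y_t)$ satisfies
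$\mathsf N^{n-1}\neq0$.
\end{prop}

\begin{proof}
We have $w=n$ if and only if $F^nH^n(X-Y_a)\neq0$. This space consists of the
logarithmic $n$-forms on a log resolution \cite{Deligne}. A nonzero such form
is a section of $\omega_X((Y_a)_{\rm red})=\cO_X((Y_a)_{\rm red}-Y_a)$. So it
can exist only if $Y_a$ is reduced, and it is then a multiple of the form
$1/a$. That form is logarithmic exactly when the pair is log canonical.

Suppose that $w=n$. Then $H^n_c(X-Y_a)=\bQ(0)$. Its specialization map to
$\lim H^n_c(X-Y_t)$ is injective by \cite[Corollary 2.8]{HLZ}. It is a
morphism of mixed Hodge structures by Lemma \ref{Hfacts}. The exact sequence
\[
H^{n-1}(Y_t)\to H^n_c(X-Y_t)\to H^n(X)
\]
now shows that $W_0\lim H^{n-1}(Y_t)\neq0$. The weight filtration of this
limit is the monodromy filtration centered at $n-1$, so
$\mathsf N^{n-1}\neq0$.
\end{proof}

\begin{cor}
Let $2\leq e<l$. If $a$ is a rank 1 point of $\Gr(e,l)$, then $f_a$ is a rank
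1 point of $\bP^{el-1}$ that is not log canonical.
\end{cor}

\begin{proof}
By the proof of Proposition \ref{flag}, the complement of $\{f_a=0\}$ is a
principal $\operatorname{PGL}_e$-bundle over the affine variety
$\Gr(e,l)-Y_a$. By the Leray spectral sequence, the two varieties have the
same top Betti number. So $f_a$ is a rank 1 point by Theorem \ref{HLZ}.

The form $f_a$ has degree $l$ in the maximal minors. It therefore vanishes to
order at least $l$ along the locus of matrices of rank less than $e$. This
locus has codimension $l-e+1<l$, so the pair is not log canonical.
\end{proof}

\begin{ex}
The product of the $l$ cyclically consecutive Pl\"ucker coordinates is a rank
1 point of $\Gr(e,l)$ \cite[\S8]{HLZ}. Hence the product of the corresponding
minors of an $l\times e$ matrix is a rank 1 point of $\bP^{el-1}$. For
$e\geq2$ it has $w<el-1$, unlike the product of the coordinates.
\end{ex}

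\appendix

\section{$D$-modules and Hodge modules}

We use the conventions of \cite{Borel}, as in \cite{HLZ}. For a smooth
morphism $f:U\to B$ of relative dimension $n$, the module $H^if_+\cO_U$ is the
relative de Rham cohomology in degree $i+n$.

\begin{lem}\label{Dfacts}
Assume that all varieties below are smooth.
\begin{enumerate}
\item If $f$ and $g$ are composable affine morphisms, then
$H^0(fg)_+=H^0f_+\circ H^0g_+$ on $D$-modules.
\item Let $f:U\to B$ be smooth and affine, and let $f':U'\to B'$ be its base
change by a morphism $\sigma:B'\to B$. Then
$\sigma^*H^0f_+\cO_U\simeq H^0f'_+\cO_{U'}$.
\item Let $P\to U$ be a principal bundle under a connected reductive group
$G$. Let $S\subset G$ be a torus, possibly trivial. Then $g:P/S\to U$ is
affine, and $H^0g_+\cO\simeq\cO_U$.
\end{enumerate}
\end{lem}

\begin{proof}
The direct image by an affine morphism preserves complexes in degrees $\leq0$.
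This gives (1). The base change theorem \cite[VI, \S8]{Borel} gives
$L\sigma^*f_+\cO_U\simeq f'_+\cO_{U'}$, and (2) follows by taking $H^0$ of
these right exact functors.

For (3), the variety $G/S$ is affine. It is homotopy equivalent to the
quotient of the compact forms of $G$ and $S$. That quotient is a compact
connected orientable manifold of real dimension $\dim_\bC G/S$. So the
cohomology of $G/S$ in this degree is one-dimensional. The connected group $G$
acts trivially on it. The bundle is \'etale locally trivial with transition
functions in $G$, so the associated connection is trivial.
\end{proof}

\begin{lem}[\cite{Saito}]\label{Hfacts}
Let $p:\cZ\to A$ be a morphism of varieties, with $A$ smooth. On an open set
$A^\circ$ where all $R^ip_!\bQ$ are local systems, they underlie admissible
variations of mixed Hodge structure. For an arc $\gamma$ through $a$, the
specialization map
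\[
H^i_c(Z_a)\to\lim\nolimits_\gamma R^ip_!\bQ
\]
is a morphism of mixed Hodge structures.
\end{lem}

Indeed, $\gamma^*Rp_!\bQ$ underlies a complex of mixed Hodge modules on the
curve. The specialization map comes from the canonical morphism from its fiber
at $0$ to its nearby cycles.

If $p$ is smooth, then $H^i_c(Z_a)$ has weights $\leq i$ and $H^i(Z_a)$ has
weights $\geq i$. The local system $\cI^i$ is the quotient of $R^ip_!\bQ$ by
the kernel of its pairing with $R^{2m-i}p_!\bQ$. It is therefore a polarizable
variation of pure weight $i$, as stated in \S\ref{intro}.

\end{document}
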